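\documentclass{amsart}
\usepackage{amssymb,enumerate,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\agr}{\operatorname{gr}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\mcf}{\mathcal F}
\newcommand{\mcg}{\mathcal G}
\newcommand{\mci}{\mathcal I}
\newcommand{\mck}{\mathcal K}
\newcommand{\mcn}{\mathcal N}
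\newcommand{\mco}{\mathcal O}
\newcommand{\mcq}{\mathcal Q}
\newcommand{\mcu}{\mathcal U}
\newcommand{\mcx}{\mathcal X}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}

\begin{document}

\title[Sharp thresholds for Ulrich modules]{Non-existence of Ulrich modules over rational singularities and normal complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyengar, Ma, Walker and Zhuang found Cohen-Macaulay local rings with no Ulrich modules, and asked whether such a ring can be a rational singularity. We show that it can, exactly from dimension three on, and that it can be both Gorenstein and rational exactly from dimension four on. We also construct isolated complete intersection singularities with no Ulrich modules in every dimension and every codimension at least two; these bounds are optimal as well. The examples exist in all characteristics, and none of them admits a weakly lim Ulrich sequence.
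\end{abstract}

\maketitle

\section{Introduction}
A maximal Cohen-Macaulay module over a local ring never needs more generators than its multiplicity. The nonzero modules that need exactly this many are the \emph{Ulrich modules}. They play over a singular ring the part that free modules play over a regular one, and a single such module allows one to transfer numerical statements from regular rings to the ring at hand. Ulrich~\cite{Ulrich} asked in 1984 whether every Cohen-Macaulay local ring has one. Forty years later Iyengar, Ma, Walker and Zhuang~\cite{IMWZ} showed that the answer is no.

One may still hope for a positive answer when the singularity is mild, or is defined by few equations. There is evidence for both hopes, since rational surface singularities and hypersurfaces have Ulrich modules. One may also hope that modules that are nearly Ulrich always exist, which would suffice for many applications.

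In this paper we determine where these hopes fail. Ulrich modules can be absent from a rational singularity of dimension three, and from a normal singularity defined by two equations. In these rings every maximal Cohen-Macaulay module misses the Ulrich condition by a fixed proportion. In the other direction, we prove that Gorenstein rational singularities of dimension three always have Ulrich modules.

\subsection*{A more detailed introduction}
Let $R$ be a complete Cohen-Macaulay local ring with maximal ideal $\fm$ and algebraically closed residue field. By a \emph{rational singularity} we mean a pseudo-rational ring in the sense of Lipman and Teissier~\cite{LT}; in characteristic zero this is the usual notion. The ring $R$ is known to have an Ulrich module in each of the following situations.
\begin{enumerate}[\quad$\bullet$]
\item Its dimension is at most one~\cite{BHU}.
\item It is a hypersurface, or $\agr_\fm(R)$ is a complete intersection~\cite{HUB}.
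\item It has minimal multiplicity~\cite[Proposition~2.5]{BHU}. This covers rational singularities of dimension two.
\item Its dimension is two and $\proj(\agr_\fm(R))$ is reduced~\cite{IMW}.
\end{enumerate}

On the negative side, Yhee~\cite{Yhee} found domains, not Cohen-Macaulay, that have neither Ulrich modules nor their asymptotic substitutes, the weakly lim Ulrich sequences of Ma~\cite{Ma}. The main theorem of \cite{IMWZ} provides, in dimension two, Gorenstein normal domains that are not complete intersections, and non-normal complete intersection domains of codimension three, with no Ulrich modules. That paper leaves open whether there are examples with rational singularities, and whether its examples have lim Ulrich sequences. The existence of such sequences over normal or Cohen-Macaulay rings had been raised in~\cite{Ma}. More recently, Anghel~\cite{Anghel1} and Lopez~\cite{Lopez} found smooth projective varieties with no Ulrich bundles, and a preprint of OpenAI~\cite{OpenAI} gives a normal domain with no maximal Cohen-Macaulay module at all. The rings arising in these three works are not Cohen-Macaulay; see \cite{Anghel2}.

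Our main result is the following.

\begin{theorem}
\label{th:intro}
Let $k$ be an algebraically closed field. Each class below contains a complete local $k$-algebra of dimension $d$ that has no Ulrich modules and no weakly lim Ulrich sequences:
\begin{enumerate}[\quad\rm(1)]
\item isolated complete intersection singularities of codimension $c$, for all $d\ge 2$ and $c\ge 2$;
\item cyclic quotient singularities, for all $d\ge 3$;
\item Gorenstein toric singularities, for all $d\ge 4$.
\end{enumerate}
The rings in {\rm(2)} and {\rm(3)} are rational singularities. All the bounds are sharp: Ulrich modules exist when $d\le 1$ or $c\le 1$, over rational singularities of dimension two, and over Gorenstein rational singularities of dimension three.
\end{theorem}

The three parts are Theorems~\ref{th:ci}, \ref{th:cyclic} and \ref{th:toric}. The last existence statement is Theorem~\ref{th:existence}, and the others are in the list above. In characteristic zero we also obtain isolated rational examples in every dimension $d\ge 3$. They are Gorenstein for $d\ge 4$ and complete intersections for $d\ge 6$, and for $d\ge 10$ there are factorial ones of codimension two; see Theorem~\ref{th:isolated} and Remark~\ref{re:ci-rational}. We do not settle whether rational complete intersections of dimension four or five always have Ulrich modules.

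The obstruction comes from the exceptional fiber $E$ of the blowup of $\fm$. The idea, due to \cite[Theorem~3.1]{IMWZ}, is that when $E$ is a multiple of a Cartier divisor, a module gives rise to a sheaf on $E$ with a subsheaf more positive than a quotient, and an Ulrich sheaf has no such pair. We extend it in two ways. First, it suffices to examine one component of $E$, which need not be Cartier; this is what makes dimension three accessible. Second, we turn the contradiction into an inequality valid for all modules. In particular, the domains of \cite{IMWZ} have no lim Ulrich sequences; see Remark~\ref{re:IMWZ}.

The examples are easy to write down. For general ternary forms $p_3,p_5,p_7$ of degrees $3,5,7$, the ring
\[
\frac{k[\![x_0,x_1,x_2,s]\!]}{\big(s(s^2-p_3)-p_5,\ (s^2-p_3)^2-p_7\big)}
\]
is a normal surface singularity with no Ulrich modules. The example of dimension three in (2) is the isolated quotient singularity $\frac{1}{139}(26,21,18)$.

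\section{Ulrich modules and Ulrich sheaves}
\label{se:basic}
Throughout, $(R,\fm,k)$ is a noetherian local ring of dimension $d\ge 2$ with $k$ algebraically closed, and modules are finitely generated. We write $\nu_R(M)$ for the minimal number of generators of $M$, and $e_R(M)$ for its multiplicity, taken to be zero when $\dim M<d$.

\subsection*{Ulrich modules and the Ulrich gap}
Let $J=(x_1,\dots,x_d)$ be a minimal reduction of $\fm$. Set
\[
\lambda_J(M)\coloneqq \length(\fm M/JM),\qquad
\chi_1(J;M)\coloneqq \length(M/JM)-e_R(M),
\]
and $\delta_J(M)\coloneqq\lambda_J(M)+\chi_1(J;M)$. The number $\chi_1(J;M)$ is the alternating sum of the lengths of the higher Koszul homology modules. It is nonnegative, and for $M\neq 0$ it vanishes precisely when $M$ is maximal Cohen-Macaulay~\cite[Section~4.7]{BH}. So a nonzero module $M$ is Ulrich if and only if $\delta_J(M)=0$.

We say that $R$ has an \emph{Ulrich gap} if there exist $J$ and a constant $\gamma$ such that
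\begin{equation}
\label{eq:gap}
e_R(M)\le \gamma\,\delta_J(M)\quad\text{for every $R$-module $M$.}
\end{equation}
A sequence $(M_n)$ of modules of dimension $d$ is \emph{weakly lim Ulrich} if $e_R(M_n)/\nu_R(M_n)$ tends to $1$ and $\chi_1(\boldsymbol y;M_n)/\nu_R(M_n)$ tends to $0$ for some system of parameters $\boldsymbol y$. The latter condition then holds for every system of parameters~\cite[Proposition~2.6]{Ma}. Lim Ulrich sequences are weakly lim Ulrich.

\begin{lemma}
\label{le:gap}
If $R$ has an Ulrich gap, then it has no weakly lim Ulrich sequences, and $\nu_R(M)\le (1-1/\gamma)\,e_R(M)$ for every maximal Cohen-Macaulay module $M$. In particular $R$ has no Ulrich modules.
\end{lemma}

\begin{proof}
One has $\delta_J(M)=2\chi_1(J;M)+e_R(M)-\nu_R(M)$. This gives the inequality. It also shows that $\delta_J(M_n)/e_R(M_n)$ tends to $0$ along any weakly lim Ulrich sequence, contrary to \eqref{eq:gap}.
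\end{proof}

The invariants above do not change under completion, so the conclusions hold for any local ring whose completion has an Ulrich gap.

\begin{lemma}
\label{le:cut}
Fix $2\le j\le d$. Set $R'=R/(x_{j+1},\dots,x_d)$, $J'=JR'$ and $M'=R'\otimes_RM$. Then $e_R(M)\le e_{R'}(M')$ and $\delta_{J'}(M')\le\delta_J(M)$. Hence \eqref{eq:gap} holds for $(R,J)$ if it holds for $(R',J')$.
\end{lemma}

\begin{proof}
One has $M'/J'M'=M/JM$, and the multiplicity with respect to a system of parameters does not decrease on going modulo some of the parameters; see \cite[Section~4.7]{BH}.
\end{proof}

In dimension two one can replace any module by a maximal Cohen-Macaulay approximation, in the sense of Auslander and Buchweitz~\cite{AB}, at a controlled cost.

\begin{lemma}
\label{le:approx}
Suppose $R$ is complete and Cohen-Macaulay, and $d=2$. For each module $M$ there is a maximal Cohen-Macaulay module $X$, possibly zero, that maps onto $M/\hh^0_\fm(M)$ and satisfies $\lambda_J(X)\le e(R)\,\delta_J(M)$.
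\end{lemma}

\begin{proof}
Passing to $M/\hh^0_\fm(M)$ preserves the multiplicity and does not increase $\delta_J$, so assume $\hh^0_\fm(M)=0$. Then $\chi_1(J;M)$ is the length of the first Koszul homology module, which is isomorphic to $\Hom_R(R/J,\hh^1_\fm(M))$. Let $\omega$ be the canonical module. By local duality, $\Ext^1_R(M,\omega)$ is generated by $s$ elements for some $s\le\chi_1(J;M)$. These define an extension
\[
0\longrightarrow \omega^s\longrightarrow X\longrightarrow M\longrightarrow 0
\]
for which the connecting map $R^s\to\Ext^1_R(M,\omega)$ is surjective. Thus $\Ext^1_R(X,\omega)=0$. Also $\Ext^2_R(X,\omega)=\Ext^2_R(M,\omega)=0$, so $X$ is maximal Cohen-Macaulay. Since $\nu_R(X)\ge\nu_R(M)$ and $\length(\omega/J\omega)=e(R)$, we get
\[
\lambda_J(X)=\length(X/JX)-\nu_R(X)\le\lambda_J(M)+s\,e(R)\le e(R)\,\delta_J(M).\qedhere
\]
\end{proof}

\subsection*{Blowups and Ulrich sheaves}
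Let $B=\proj(\bigoplus_n\fm^n)$ be the blowup of $\fm$ and $E=\proj(\agr_\fm(R))$ its exceptional fiber. The \emph{strict transform} of a module $X$ is the sheaf on $B$ defined by $\bigoplus_n\fm^nX$. Its restriction to $E$ is the sheaf defined by $\agr_\fm(X)$.

A nonzero coherent sheaf $\mcu$ on $E$ is \emph{Ulrich} if $\mcu(-j)$ has no cohomology for $1\le j\le d-1$. Equivalently, its direct image under a finite linear projection to $\bbp^{d-1}$ is a trivial bundle~\cite[Proposition~2.1]{ES}. An Ulrich module yields an Ulrich sheaf on $E$ by \cite[Lemma~2.2]{IMWZ}. Here is a quantitative version in dimension two; $h^i$ stands for $\dim_k\hh^i$.

\begin{lemma}
\label{le:cohomology}
Suppose $d=2$. There is a constant $\gamma_0$ such that, for every maximal Cohen-Macaulay module $X$, the sheaf $\mcx$ on $E$ defined by $\agr_\fm(X)$ satisfies
\[
h^0(\mcx(-1))\le h^1(\mcx(-1))\le\gamma_0\,\lambda_J(X).
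\]
\end{lemma}

\begin{proof}
The initial forms of $x_1,x_2$ define a finite map $f\colon E\to\bbp^1$, and make $\agr_\fm(X)$ a module over a polynomial ring in two variables. Let $b_n$ be its number of minimal generators of degree $n$. For $n\ge 1$ one has
\[
b_n\le\length(\fm^nX/J\fm^{n-1}X)\le\nu_R(\fm^{n-1})\,\lambda_J(X).
\]
Choose $\rho$ with $\fm^{\rho+1}=J\fm^\rho$; then $b_n=0$ for $n>\rho$. Thus $f_*\mcx$ is a quotient of $\bigoplus_{n=0}^\rho\mco(-n)^{b_n}$. Since $h^1(\mco_{\bbp^1}(-n-1))=n$, the second inequality holds with $\gamma_0=\sum_{n=1}^\rho n\,\nu_R(\fm^{n-1})$.

Set $e=e_R(X)$. For large $n$ the length of $\fm^nX/\fm^{n+1}X$ is $e(n+1)+\chi(\mcx(-1))$. Summing, we find a constant $b$ such that, for large $n$,
\[
e\tbinom{n+1}{2}+n\,\chi(\mcx(-1))+b=\length(X/\fm^nX)\le\length(X/J^nX)=e\tbinom{n+1}{2}.
\]
Hence $\chi(\mcx(-1))\le 0$, which is the first inequality.
\end{proof}

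\section{Criteria for non-existence}
\label{se:criteria}
Let $W$ be an irreducible component of $E$ with its reduced structure, and let $\mci_W\supseteq\mci_E$ be the ideal sheaves of $W$ and $E$ in $B$. Set
\[
\mcn\coloneqq(\mci_E:\mci_W)/\mci_E\subseteq\mco_E.
\]
This is a coherent sheaf on $W$. When it is invertible outside a subset of codimension at least two in $W$, we write $\deg\mcn$ for its degree on the curve cut out of $W$ by $d-2$ general hyperplanes.

\begin{theorem}
\label{th:criterion}
Let $R$ be a complete Cohen-Macaulay local domain. Suppose $E$ has a component $W$ with the following properties:
\begin{enumerate}[\quad\rm(1)]
\item the local ring of $B$ at the generic point of $W$ is a discrete valuation ring;
\item $\mcn$ is invertible on an open set $W^\circ\subseteq W$ whose complement has codimension at least two, and $\deg\mcn>0$.
\end{enumerate}
Then $R$ has an Ulrich gap. If $d=2$, then \eqref{eq:gap} holds for every minimal reduction $J$, with a constant depending on $J$.
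\end{theorem}

\begin{proof}
By (1), on an open set $V\subseteq B$ meeting $W$ one has $\mci_W=(\varpi)$ and $\mci_E=(\varpi^a)$ for some function $\varpi$ and integer $a\ge1$. On $V$ the ideal $\mcn$ is generated by $\varpi^{a-1}$.

Choose $J=(x_1,\dots,x_d)$ with $x_3,\dots,x_d$ general; when $d=2$ this is no restriction on $J$. By Bertini's theorem the hyperplanes $x_3,\dots,x_d$ cut $W$ in an integral curve $C\subseteq W^\circ$ whose generic point $\eta$ lies in $V$. One of $x_1,x_2$, say $x_1$, generates $\fm\mco_{B,\eta}$. The maximal ideal of $\mco_{B,\eta}$ is generated by $\varpi$ and the $x_i/x_1$ for $i\ge3$, and this ring has dimension $d-1$. Therefore
\[
D\coloneqq\mco_{B,\eta}/(x_3/x_1,\dots,x_d/x_1)
\]
is a discrete valuation ring with uniformizer $\varpi$. Let $K$ be its fraction field.

Let $M$ be an $R$-module, and set $R'=R/(x_3,\dots,x_d)$ and $M'=R'\otimes_RM$. Let $X$ be the $R'$-module obtained from $M'$ by Lemma~\ref{le:approx}. Viewing $X$ as an $R$-module, let $\mcf$ be its strict transform on $B$, and set $\mcx=\mcf|_E$. Lemmas~\ref{le:cut}, \ref{le:approx} and \ref{le:cohomology} give a constant $\gamma_1$, independent of $M$, with
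\begin{equation}
\label{eq:small}
h^0(\mcx(-1))\le h^1(\mcx(-1))\le\gamma_1\,\delta_J(M).
\end{equation}

The element $x_1$ is not a zerodivisor on $\mcf_\eta$, and $x_3,\dots,x_d$ annihilate it. So $\mcf_\eta$ is a torsion-free $D$-module, hence free, say of rank $r$. The map $R\to K$ factors through $R'$ and does not kill $x_1$. Hence $\mcf_\eta\otimes_DK=X\otimes_RK$ maps onto $M\otimes_RK$, and
\[
r\ge\dim_K(M\otimes_RK)\ge\rank_RM=e_R(M)/e(R).
\]

Let $\mcq$ be $\mcx|_C$ modulo its torsion. It is a quotient of $\mcx$, of rank $r$ on $C$. The subsheaf $\mck\coloneqq\mcn\mcx$ of $\mcx$ is annihilated by $\mci_W$ and by the linear forms $x_3,\dots,x_d$, so it too is a sheaf on $C$. Multiplication gives a surjection
\[
\mcn|_C\otimes\mcx|_C\longrightarrow\mck .
\]
At $\eta$ this is the map $\mcf_\eta/\varpi\mcf_\eta\to\varpi^{a-1}\mcf_\eta/\varpi^a\mcf_\eta$, which is bijective. So its kernel is torsion, and $\mck$ maps onto $\mcn|_C\otimes\mcq$ with a kernel of finite length. The Riemann-Roch theorem on $C$ now gives
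\[
\chi(\mck(-1))\ge\chi(\mcn|_C\otimes\mcq(-1))=\chi(\mcq(-1))+r\deg\mcn.
\]
On the other hand, the support of $\mcx$ has dimension at most one, so
\[
\chi(\mck(-1))\le h^0(\mcx(-1))\quad\text{and}\quad\chi(\mcq(-1))\ge-h^1(\mcx(-1)).
\]
Combined with \eqref{eq:small}, these yield $r\deg\mcn\le2\gamma_1\delta_J(M)$. Since $\deg\mcn\ge1$, we conclude that $e_R(M)\le2\gamma_1e(R)\,\delta_J(M)$.
\end{proof}

Most of our examples use the following special case.

\subsection*{Filtered rings}
For an $\mathbb N$-graded ring $S$ we write $S^\ev$ and $S^\odd$ for the sums of the components of even and of odd degree.

\begin{corollary}
\label{co:filtered}
Let $R$ be a complete Cohen-Macaulay local ring with a separated multiplicative filtration $R=F^0\supset F^1=\fm\supseteq F^2\supseteq\cdots$ by ideals. Assume that $S=\agr_F(R)$ is a domain, finitely generated over $k$, and that
\begin{enumerate}[\quad\rm(1)]
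\item $F^{2n}=\fm^n$ for all large $n$;
\item the ideal $S^\odd\cdot S^\odd$ of $S^\ev$ has height at least two.
\end{enumerate}
Then the conclusions of Theorem~\ref{th:criterion} hold.
\end{corollary}

\begin{proof}
As $S$ is a domain, so is $R$, and the order function of $F$ is a discrete valuation $v$. By (1),
\[
B=\proj\big(\textstyle\bigoplus_nF^{2n}\big)\quad\text{and}\quad E=\proj\big(\bigoplus_nF^{2n}/F^{2n+2}\big).
\]
In the latter ring the ideal $\bigoplus_nS_{2n+1}$ has square zero, and the quotient is the domain $S^\ev$. So $E$ is irreducible and $W=\proj S^\ev$. The ideal just mentioned is torsion-free of rank one over $S^\ev$, so it is its own annihilator, and the associated sheaf is $\mcn$.

The local ring of $B$ at the generic point of $W$ consists of the fractions $f/g$ with $f,g\in R$, $v(f)\ge v(g)$ and $v(g)$ even. The parity condition can always be met by multiplying $f$ and $g$ by an element of odd value. This local ring is therefore the valuation ring of $v$.

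Multiplication in $S$ gives a map $\mcn\otimes\mcn\to\mco_W(1)$. By (2) it is surjective on an open set $W^\circ$ whose complement has codimension at least two. A fractional ideal with invertible square is invertible. Hence $\mcn$ is invertible on $W^\circ$, and $2\deg\mcn=\deg W>0$.
\end{proof}

\begin{remark}
\label{re:graded}
Let $S$ be a finitely generated graded Cohen-Macaulay domain with
\begin{equation}
\label{eq:graded}
S_0=k,\qquad S_1=0,\qquad S_2\cdot S_j=S_{j+2}\ \text{ for all $j\ge2$.}
\end{equation}
Then $(S_{\geqslant1})^n=S_{\geqslant2n}$ for $n\geq 1$, as in \cite[Corollary~3.3]{IMWZ}. So the completion of $S$, filtered by degree, has an Ulrich gap as soon as $S^\odd\cdot S^\odd$ has height at least two in $S^\ev$.
\end{remark}

\begin{remark}
\label{re:IMWZ}
The graded domains in \cite[Sections~4 and~5]{IMWZ} satisfy \eqref{eq:graded}. They are section rings of line bundles on curves, so $S^\odd\cdot S^\odd$ has height two. Over an algebraically closed field they therefore have no weakly lim Ulrich sequences.
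\end{remark}

\section{Examples: Complete intersections}
\label{se:ci}
Fix integers $d,c\ge2$. Let $Y\subseteq\bbp^{d+c-2}$ be a smooth complete intersection of $c-2$ quadrics, so $\dim Y=d$, and let $A=k[\boldsymbol x]/(q_1,\dots,q_{c-2})$ be its homogeneous coordinate ring. For general forms $p_j\in A_j$, where $j=3,5,7$, set
\[
R\coloneqq\frac{\widehat A[\![s]\!]}{\big(s(s^2-p_3)-p_5,\ (s^2-p_3)^2-p_7\big)}
\cong\frac{\widehat A[\![s,t]\!]}{(s^2-p_3-t,\ st-p_5,\ t^2-p_7)}.
\]
Give the variables $\boldsymbol x$ weight $2$, and give $s$ and $t$ weights $3$ and $7$. The initial forms of the equations on the right define the graded ring
\[
S\coloneqq\frac{A[s,t]}{(s^2-p_3,\ st-p_5,\ t^2-p_7)}.
\]
The term $t$ in the first equation of $R$ has higher weight than the other terms, and it serves to eliminate a variable. Teissier~\cite{Teissier} uses the same device to deform monomial curves to plane branches.

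\begin{lemma}
\label{le:smooth}
The ring $S$ is a complete intersection of dimension $d$ with an isolated singularity. In particular it is a normal domain.
\end{lemma}

\begin{proof}
It suffices to prove that the differential of the three equations, as a map from the tangent space of $\spec A[s,t]$ to $k^3$, is surjective at each solution $(\xi,s,t)$ other than the origin. At such a solution $\xi\ne0$, so the tangent space of $\spec A$ at $\xi$ is $k\xi\oplus T$ with $\dim T=d$. The values $p_j(\xi)$ and the linear forms $dp_j|_T$ can be prescribed independently. We count the conditions imposed on $(p_3,p_5,p_7)$ by asking that a given point $(\xi,s,t)$ be a singular solution. Being a solution imposes three.

Suppose $(s,t)\ne(0,0)$. The images of the tangent vectors $\xi$, $\partial_s$, $\partial_t$ are
\[
-(3s^2,5st,7t^2),\qquad(2s,t,0),\qquad(0,s,2t).
\]
In every characteristic these span a space of dimension at least two. Failure of surjectivity thus imposes at least $d$ more conditions. Up to the action of $k^\times$ these points form a family of dimension $d+2$, which is less than $d+3$.

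Suppose $s=t=0$. Failure of surjectivity means that the $3\times d$ matrix $(dp_j|_T)$ has rank at most two, which is $d-2$ more conditions. These points form a family of dimension $d$ up to scaling, which is less than $d+1$.

So for general $p_j$ there are no singular solutions away from the origin.
\end{proof}

\begin{theorem}
\label{th:ci}
The ring $R$ is a complete intersection of dimension $d$ and codimension $c$ with an isolated singularity, and it has an Ulrich gap.
\end{theorem}

\begin{proof}
Let $F$ be the filtration of $R$ by weight. By Lemma~\ref{le:smooth} the initial forms of the equations are a regular sequence, so $\agr_F(R)=S$ and $R$ is a complete intersection of dimension $d$. In the first presentation of $R$ all $c$ equations have order at least two, so the codimension is $c$. In the second presentation, each maximal minor of the Jacobian matrix is the corresponding minor for $S$ plus terms of higher weight. Hence these minors generate an $\fm$-primary ideal of $R$, and the singularity is isolated.

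Set $\Phi=p_5^2-p_3p_7\in A_{10}$. In $R$ one has
\begin{equation}
\label{eq:Phi}
\Phi=s^2t^2-(s^2-t)t^2=t^3=t\,p_7.
\end{equation}

We first treat the case $d=2$, using Corollary~\ref{co:filtered}. The ring $S^\ev$ is the image of $A$, and $S^\odd$ is generated over it by $s$ and $t$. Thus $S^\odd\cdot S^\odd=(p_3,p_5,p_7)S^\ev$. This ideal has height two, because the three general forms have no common zero on the surface $Y$.

It remains to check that $F^{2n}=\fm^n$ for large $n$. Evidently $\fm^n\subseteq F^{2n}$. For large $n$ the space $A_{n-3}$ lies in the ideal $(p_3,p_5,p_7)$. Since $tp_3=sp_5$ and $tp_5=sp_7$ in $S$, we get
\[
S_{2n+1}=sA_{n-1}+tA_{n-3}=sA_{n-1}+tp_7A_{n-10}.
\]
Also $S_{2n}$ is the image of $A_n$. By \eqref{eq:Phi}, the subspaces $A_n$, $sA_{n-1}$ and $tp_7A_{n-10}$ all map into $\fm^n\subset R$. Therefore $F^{2n}\subseteq\fm^n+F^{2n+2}$ for large $n$. Iterating, and using $F^{7n}\subseteq\fm^n$, gives $F^{2n}=\fm^n$. So \eqref{eq:gap} holds for every minimal reduction.

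Now let $d\ge3$. Fix linear forms $x_3,\dots,x_d$ that cut $Y$ in a smooth surface $Y'$. The $p_j$ restrict to general forms on $Y'$, so the preceding case applies to $R/(x_3,\dots,x_d)$. Choose linear forms $x_1,x_2$ with no common zero on the curve $Y'\cap\{\Phi=0\}$. In $R$ one has $s^3=sp_3+p_5\in\fm^4$ and $\Phi^2=p_7^3\in\fm^{21}$. So the forms $s$ and $\Phi$ are nilpotent in $\agr_\fm(R)$, and hence $(x_1,\dots,x_d)$ is a minimal reduction of $\fm$. Lemma~\ref{le:cut} completes the proof.
\end{proof}

\begin{remark}
\label{re:ci-rational}
For $d\ge4$ the ring $R$ is factorial, by \cite[XI, Corollaire~3.14]{SGA2}. Suppose $c=2$ and $k$ has characteristic zero. The $a$-invariant of $S$ is
\[
(6+10+14)-(2(d+1)+3+7)=18-2d.
\]
In characteristic zero, a normal graded Cohen-Macaulay ring with an isolated singularity and negative $a$-invariant has rational singularities~\cite{Flenner,Watanabe}. So $S$ is rational for $d\ge10$. Replacing the first equation by $s^2-p_3-\mu t$ gives a family, flat near the origin, with special fiber $S$. After rescaling the variables, every other fiber has completion $R$ at the origin. Rationality is open in flat families~\cite{Elkik}, so $R$ is a rational singularity for $d\ge10$.
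\end{remark}

\section{Examples: Rational singularities}
\label{se:rational}
The completion of a normal affine semigroup ring at its monomial maximal ideal is a direct summand of a power series ring. It is thus a Cohen-Macaulay normal domain and a rational singularity, in any characteristic; see \cite{Boutot,BH,Smith}.

\subsection*{A cyclic quotient singularity}
Let $\Lambda\subset\mathbb N^3$ consist of the triples $(n_1,n_2,n_3)$ such that $139$ divides $26n_1+21n_2+18n_3$. Then $k[\Lambda]$ is the ring of invariants of $\mu_{139}$ acting on affine three-space with weights $26,21,18$. Since $139$ is prime, the action is free away from the origin, and the singularity is isolated.

\begin{theorem}
\label{th:cyclic}
The completion $R$ of $k[\Lambda]$ has an Ulrich gap. So does the cyclic quotient singularity $R[\![y_4,\dots,y_d]\!]$, for every $d\ge4$.
\end{theorem}

\begin{proof}
The second assertion follows from the first by Lemma~\ref{le:cut}. We verify the hypotheses of Theorem~\ref{th:criterion}. They can be checked on the blowup of $\spec k[\Lambda]$, which has the same infinitesimal neighborhoods of $E$.

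\emph{Coordinates.} Let $L=\{(a,b,h)\in\bbz^3\mid a\equiv b\equiv h\bmod2\}$, and set
\[
n_1=\tfrac12(3a+h),\qquad n_2=3h-a-3b,\qquad n_3=\tfrac12(7h+7b-2a).
\]
Then $26n_1+21n_2+18n_3=139h$. The basis $(2,0,0)$, $(0,2,0)$, $(1,1,1)$ of $L$ is sent to $(3,-2,-2)$, $(0,-6,7)$, $(2,-1,6)$, which have determinant $-139$. So we may identify $\Lambda$ with the set of points of $L$ where all $n_i$ are nonnegative. Its nonzero elements have $h\ge1$.

Consider the linear forms
\[
\ell_1=a,\qquad\ell_2=3h-a-3b,\qquad\ell_3=3h-a+3b,
\]
each congruent to $h$ modulo $2$ on $L$. We claim that on $\Lambda$
\begin{equation}
\label{eq:claim}
\ell_2\ge0,\qquad\text{and}\qquad\ell_i<0\implies h+\ell_i\ge2\quad\text{for $i=1,3$.}
\end{equation}
Indeed $\ell_2=n_2$. If $a<0$, then $n_1\ge0$ gives $h+a\ge-2a\ge2$. If $\ell_3<0$, then $6b=\ell_3-\ell_2<0$. As $n_3=\ell_3+\frac12(h+b)$, we get $h>-2\ell_3$, so $h+\ell_3>-\ell_3\ge1$.

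By \eqref{eq:claim}, an element of $\Lambda$ with $h\le2$ has all $\ell_i\ge0$; that is, $a\ge0$ and $a+3|b|\le3h$. There is no such point with $h=1$. Those with $h=2$ are
\[
(0,\pm2,2),\quad(0,0,2),\quad(2,0,2),\quad(4,0,2),\quad(6,0,2),
\]
and all six lie in $\Lambda$. They are the lattice points of a triangle $P$ of normalized area $6$. Its edges $\ell_1=0$, $\ell_2=0$, $\ell_3=0$ have lattice lengths $2,1,1$.

\emph{The component $W$.} The monomials in $\fm^n$ have $h\ge2n$. Those with $h>2n$ span a prime ideal of $\agr_\fm(R)$, and the quotient is the semigroup ring generated by the six points above. So the toric surface $W$ defined by $P$ is a component of $E$. It has degree $6$, and its boundary curves $D_1,D_2,D_3$ have degrees $2,1,1$.

\emph{Charts.} Choose adjacent lattice points $g_i,g_i'$ on the edge $\ell_i=0$ of $P$. Let $V_i$ be the open subset of the blowup on which each of these two monomials generates $\mci_E$. The set $W^\circ=W\cap(V_1\cup V_2\cup V_3)$ omits only the three torus-fixed points of $W$. The ring of $V_i$ is spanned by the monoid generated by $g_i-g_i'$ and the $g-g_i$, for $0\ne g\in\Lambda$. The element $g_i-g_i'$ is invertible in this monoid, and it generates the kernel of $(\ell_i,h)\colon L\to\bbz^2$. The monoid is therefore isomorphic to $\bbz\times\Lambda_i$, where $\Lambda_i\subset\bbz^2$ is generated by the pairs
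\[
(\ell_i(g),\,h(g)-2)\quad\text{for $0\ne g\in\Lambda$.}
\]
The equation of $E$ corresponds to $(0,2)$, which is the pair given by $g=2g_i$. The ideal of $W$ is spanned by the monomials with positive second coordinate.

Let $i=1$ or $3$. By \eqref{eq:claim}, $\Lambda_i$ consists of pairs $(\ell,h')$ with $h'\ge0$ and with $\ell+h'$ even and nonnegative. The monoid of all such pairs is free on $(2,0)$ and $(-1,1)$. Both belong to $\Lambda_i$: take $g=(2,0,2)$ and $(-1,1,3)$ for $i=1$, and $g=(4,0,2)$ and $(7,-1,3)$ for $i=3$. Thus
\[
V_i=\spec k[\tau^{\pm1},u,w],\qquad\mci_E=(uw^2),\qquad\mci_W=(w),\qquad\mcn=(uw).
\]
In particular, condition (1) of Theorem~\ref{th:criterion} holds.

Let $i=2$. Then $\Lambda_2$ consists of pairs in $\mathbb N^2$ with even sum. It contains $(0,2)$, and also $(2,0)$ and $(1,1)$, as one sees from $g=(4,0,2)$ and $(5,1,3)$. Thus
\[
V_2=\spec\frac{k[\tau^{\pm1},u,w,y]}{(w^2-uy)},\qquad\mci_E=(y),\qquad\mci_W=(w,y),\qquad\mcn=(w).
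\]

\emph{The degree of $\mcn$.} In each chart $\mcn$ is free of rank one over $\mco_W$ and is contained in $\mci_W/\mci_E$. So multiplication in $\mco_B$ induces a map
\[
\mcn\otimes\mcn\longrightarrow\mci_E/\mci_W\mci_E=\mco_W(1)
\]
on $W^\circ$. In each chart the square of the generator of $\mcn$ is $u$ times the equation of $E$, and $u$ is the equation of $D_i$ in $W$. Hence $\mcn^{\otimes2}\cong\mco_W(1)(-D_1-D_2-D_3)$ on $W^\circ$, and
\[
\deg\mcn=\tfrac12(6-2-1-1)=1.\qedhere
\]
\end{proof}

The pyramid over $P$ has lattice height two and no lattice points at height one. Such pyramids were classified by Karpenkov~\cite{Karpenkov}, and the example was found by enlarging the cone over one of them.

\subsection*{A Gorenstein toric singularity}
Let $S$ be the semigroup ring, graded by $h$, of the cone over an octahedron:
\[
\big\{(a,b,c,h)\in\bbz^4\ \big|\ a\equiv b\equiv c\equiv h\bmod2\ \text{ and }\ |a|+|b|+|c|\le h\big\}.
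\]

\begin{theorem}
\label{th:toric}
The completion $R$ of $S$ is Gorenstein of dimension four and has an Ulrich gap. So $R[\![y_5,\dots,y_d]\!]$ is a Gorenstein toric singularity with an Ulrich gap for every $d\ge5$.
\end{theorem}

\begin{proof}
On the lattice, $h-|a|-|b|-|c|$ is even. So the interior points of the semigroup are the translates of its points by $(0,0,0,2)$, and $S$ is Gorenstein by \cite[Theorem~6.3.5]{BH}.

Clearly $S_1=0$. Consider a point with $h\ge4$. If one of $|a|,|b|,|c|$ is at least $2$, say $|a|$, one can subtract $(\pm2,0,0,2)$ and stay in the semigroup. Otherwise one can subtract $(0,0,0,2)$. This proves \eqref{eq:graded}.

The ring $S^\ev$ is thus generated by the monomials $u_\pm,v_\pm,w_\pm$ at the vertices of the octahedron in degree two and the monomial $z$ at its center. They satisfy $u_+u_-=v_+v_-=w_+w_-=z^2$. The squares of the monomials $(\pm1,\pm1,\pm1,3)$ generate the ideal $(u_+,u_-)(v_+,v_-)(w_+,w_-)$. The relations show that each of the three factors defines a locus of dimension at most two. So $S^\odd\cdot S^\odd$ has height at least two. Now apply Remark~\ref{re:graded} and Lemma~\ref{le:cut}.
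\end{proof}

\subsection*{Isolated singularities}
The next examples extend the two constructions of \cite{IMWZ} to higher dimensions.

\begin{theorem}
\label{th:isolated}
Suppose $k$ has characteristic zero. For each $d\ge4$ there is an isolated Gorenstein rational singularity of dimension $d$ with an Ulrich gap. For $d\ge6$ it can be chosen to be a complete intersection.
\end{theorem}

\begin{proof}
By Remark~\ref{re:graded} and the rationality criterion recalled in Remark~\ref{re:ci-rational}, it suffices to find a graded Gorenstein ring $S$ of dimension $d$ that has an isolated singularity and negative $a$-invariant, satisfies \eqref{eq:graded}, and has $S^\odd\cdot S^\odd$ of height two.

For $d\ge6$ take general cubics $f_1,f_2,f_3$ in $x_0,\dots,x_d$, and set
\[
S=k[x_0,\dots,x_d,s,t]/(s^2-f_1,\ st-f_2,\ t^2-f_3),
\]
with the $x_i$ in degree $2$ and $s,t$ in degree $3$. The proof of Lemma~\ref{le:smooth} shows that $S$ is a complete intersection with an isolated singularity. Its $a$-invariant is $10-2d$. The ring $S^\ev$ is generated by the $x_i$ and the module $S^\odd$ by $s,t$, whence \eqref{eq:graded}. The ideal $S^\odd\cdot S^\odd=(f_1,f_2,f_3)$ has height two in $S^\ev$.

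For $d=4,5$, let $T$ be the ring of $\mathrm{SO}_3$-invariants of four vectors in $k^3$. It is Cohen-Macaulay and factorial, hence Gorenstein. By classical invariant theory~\cite{Weyl}, $T^\ev=k[\Sigma]/(\det\Sigma)$, where $\Sigma$ is the symmetric $4\times4$ matrix of inner products. The module $T^\odd$ is generated by the four determinants of triples of vectors and is presented by $\Sigma$. The pairwise products of these determinants are, up to sign, the $3\times3$ minors of $\Sigma$. So $T$ has dimension $9$ and satisfies \eqref{eq:graded}, and $T^\odd\cdot T^\odd$ has height two. The Hilbert series of $T$ is
\[
(1+4z^3-4z^5-z^8)/(1-z^2)^{10},
\]
so its $a$-invariant is $-12$. Where $\rank\Sigma\ge2$, the vectors span a space containing a nondegenerate plane. There the group acts freely, and $\spec T$ is smooth. The locus $\rank\Sigma\le1$ has dimension $4$.

Let $S$ be the quotient of $T$ by $9-d$ general elements of $T_2$. The elements of $T_2$ vanish simultaneously only at the vertex, and $9-d\ge4$. So $S$ is Gorenstein of dimension $d$ and has an isolated singularity, by Bertini's theorem. It inherits \eqref{eq:graded} and the condition on the height, and its $a$-invariant is $6-2d$.
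\end{proof}

\section{Existence: Gorenstein rational singularities of dimension three}
\label{se:existence}
In this section we prove that the bound in Theorem~\ref{th:intro}(3) is sharp. We use two results of Iyengar, Ma and Walker \cite[Section~2 and Theorem~1.1]{IMW}. If $R$ is complete, a vector bundle $\mcu$ on $E$ with $\hh^2(E,\mathcal End(\mcu)(n))=0$ for all $n\ge1$ extends to a vector bundle on $B$. If moreover $\mcu$ is Ulrich, then the global sections of the extension form an Ulrich $R$-module.

The bundle $\mcu$ will be obtained by deforming an elementary modification of a trivial bundle. This method is familiar on smooth surfaces, see for instance \cite{CH}, but here $E$ may be reducible and non-reduced.

\begin{theorem}
\label{th:existence}
Let $R$ be a complete Gorenstein local ring of dimension three with algebraically closed residue field. If $\fm^3\subseteq J$ for a minimal reduction $J$ of $\fm$, then $R$ has an Ulrich module. In particular, this is so if $R$ is a rational singularity.
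\end{theorem}

\begin{proof}
A rational singularity of dimension three satisfies $\fm^3\subseteq J$, by the Brian\c con-Skoda theorem of Lipman and Teissier~\cite{LT}.

By \cite{HUB} we may assume that $R$ is not a hypersurface. Then $R/J$ has Hilbert function $(1,b,1)$ with $b\ge2$, so the embedding dimension of $R$ is $e(R)+d-2$. Sally~\cite{Sally} proved that the associated graded ring of a Gorenstein local ring with this embedding dimension is Gorenstein. Thus $\agr_\fm(R)$ is Gorenstein with $h$-vector $(1,b,1)$. It follows that $E$ is a Gorenstein surface with $\omega_E\cong\mco_E(-1)$, and that
\[
\hh^0(\mco_E)=k,\qquad\hh^1(\mco_E)=\hh^2(\mco_E)=0,\qquad\hh^0(\mco_E(n))=0\ \text{ for $n<0$.}
\]
Let $C\subset E$ be a general hyperplane section. It has $h^0(\mco_C)=h^1(\mco_C)=1$.

\emph{Step 1: Two sheaves with no cohomology.} Choose distinct closed points $y_1,y_2$ of $E\smallsetminus C$. Let $T_i$ be a direct sum of copies of the quotient of $\mco_{E,y_i}$ by a system of parameters, with the numbers of copies chosen so that $T_1$ and $T_2$ have the same length $r>0$. A basis of $\hh^0(T_i)$ gives an exact sequence
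\[
0\longrightarrow\mcg_i\longrightarrow\mco_E^r\longrightarrow T_i\longrightarrow0
\]
in which the second map is bijective on global sections. So $\mcg_i$ has no cohomology. It is free near $C$, and it has local projective dimension at most one.

Since $E$ has depth two at $y_i$, every map $\mcg_i\to\mcg_j(n)$ extends to a map $\mco_E^r\to\mco_E(n)^r$. Hence $\Hom(\mcg_i,\mcg_j(n))=0$ for $n<0$. For $i\ne j$, a map $\mcg_i\to\mcg_j$ is given by a constant matrix. Its composite with $\mco_E^r\to T_j$ is zero, because $\mcg_i=\mco_E^r$ near $y_j$. Taking global sections shows that the matrix is zero. Serre duality applies, since the $\mcg_i$ have finite projective dimension, and it gives
\begin{equation}
\label{eq:ext}
\Ext^2(\mcg_i,\mcg_j)=0\ \text{ for all $i,j$},\qquad\Ext^2(\mcg_i,\mcg_j(-1))=0\ \text{ for $i\ne j$}.
\end{equation}

\emph{Step 2: An Ulrich bundle on $E$.} Set $\mcg=\mcg_1\oplus\mcg_2$, and fix a basis element of $\hh^1(\mco_C)$. By \eqref{eq:ext}, for $i\ne j$ the restriction map
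\[
\Ext^1(\mcg_i,\mcg_j)\longrightarrow\Ext^1(\mcg_i,\mcg_j|_C)=\mathrm{Mat}_{r\times r}(k)\otimes\hh^1(\mco_C)
\]
is surjective. So there is a class $\xi\in\Ext^1(\mcg,\mcg)$ whose restriction to $C$ is the invertible matrix $\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$.

The obstructions to deforming $\mcg$ lie in $\Ext^2(\mcg,\mcg)$, see \cite[Section~7]{Hartshorne}, and this group is zero by \eqref{eq:ext}. So the first order deformation $\xi$ extends to all orders. By Grothendieck's existence theorem it comes from a coherent sheaf $\widetilde\mcg$ on $E\times\spec k[\![\tau]\!]$ that is flat over $k[\![\tau]\!]$. Every point of this scheme specializes to the closed fiber. Hence $\widetilde\mcg$ has finite projective dimension at each point, and it is locally free along $C\times\spec k[\![\tau]\!]$. Let $\mcg_K$ be its generic fiber, where $K=k(\!(\tau)\!)$. By semicontinuity $\mcg_K$ has no cohomology.

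We claim that $\mcg_K|_{C_K}$ has no cohomology either. Its Euler characteristic is $2r\chi(\mco_C)=0$, so it suffices to consider $\hh^0$. A nonzero section can be rescaled to a section over $k[\![\tau]\!]$ whose reduction $\sigma\in\hh^0(\mco_C^{2r})=k^{2r}$ is nonzero. As $\sigma$ lifts to first order, it is annihilated by the matrix $\xi|_C$. This contradicts the choice of $\xi$, and proves the claim.

The exact sequence $0\to\mcg_K(-1)\to\mcg_K\to\mcg_K|_{C_K}\to0$ now shows that $\mcg_K(-1)$ has no cohomology. So $\mcg_K(1)$ is an Ulrich sheaf on $E_K$. It is then maximal Cohen-Macaulay at each point of its support. Having finite projective dimension, it is locally free. Spread it out over a finitely generated $k$-subalgebra of $K$ and specialize to a general closed point. Since $k$ is algebraically closed, this gives an Ulrich vector bundle $\mcu$ on $E$.

\emph{Step 3: Extension to the blowup.} For $n\ge1$ the group $\hh^2(E,\mathcal End(\mcu)(n))$ is dual to $\Hom(\mcu,\mcu(-n-1))$. The latter is zero, because $\mcu$ is globally generated and $\mcu(-n-1)$ has no sections. So $\mcu$ extends to $B$ and yields an Ulrich $R$-module.
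\end{proof}

\end{document}
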